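\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title[The Elekes-R\'onyai Theorem beyond the exponent $3/2$]{The Elekes-R\'onyai Theorem beyond the exponent $3/2$ for sets of moderate height}
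\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f(x,y)$ be a rational function over a number field $k$ which is neither additive nor multiplicative. We prove that any $n$-element sets $A,B\subseteq k$ of logarithmic height at most $h$ satisfy
\[
|f(A,B)|=\Omega\left(n^{\frac{13}{8}-\varepsilon}h^{-3}\right).
\]
This is unconditional when $f$ satisfies a branching condition which holds generically. Under the Generalized Riemann Hypothesis, the exponent $13/8$ holds without that condition, and uniformly over number fields, when the degree and the height are $n^{o(1)}$. The previous exponents, valid for sets of any height, were $4/3$ (Huicochea) and $3/2$ (Solymosi-Zahl). For arbitrary real sets we also prove the bound $\Omega((n/\deg f)^{3/2})$ with an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}
We regard number fields as subfields of $\Qb\subseteq\C$. The \emph{height} of an algebraic number is its absolute logarithmic Weil height; for a rational number this is essentially its number of digits. A rational function is written $f=f_1/f_2$ with $f_1,f_2$ coprime, and $\deg f:=\max\{\deg f_1,\deg f_2\}$. Throughout, $A$ and $B$ are sets of the same finite size $n$ such that $f_2$ has no zero in $A\times B$, and $h\geq1$ and $\varepsilon>0$ are real numbers.

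Elekes and R\'onyai \cite{ER} showed that $|f(A,B)|$ grows faster than $n$ unless $f$ comes from a group law. Raz, Sharir and Solymosi \cite{RSS} obtained the exponent $4/3$ for real polynomials, and Huicochea extended it to rational functions.

\begin{thm}\label{Hu}
Let $\K\in\{\R,\C\}$, $f\in\K(x,y)$ with $\deg f\leq d$, and $A,B\subseteq\K$. Then $|f(A,B)|=\Omega_d(n^{4/3})$, unless for some $g,l_1,l_2\in\K(x)$ one of the following holds.
\begin{enumerate}
\item[i)] $f=g(l_1(x)+l_2(y))$.
\item[ii)] $f=g(l_1(x)\cdot l_2(y))$.
\item[iii)] $\K=\R$ and $f=g\left(\frac{l_1(x)+l_2(y)}{1-l_1(x)l_2(y)}\right)$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Thms. 1.4 and 1.5]{Hu}.
\end{proof}

We call $f$ \emph{special} if it has the form i) or ii) over $\C$. The best published exponent is due to Solymosi and Zahl.

\begin{thm}\label{SZ}
If $f$ is a nonspecial polynomial with $\deg f\leq d$ and $A,B\subseteq\R$, then $|f(A,B)|=\Omega_d(n^{3/2})$.
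\end{thm}
\begin{proof}
See \cite[Cor. 1.5]{SZ}.
\end{proof}

Elekes conjectured the exponent $2-\varepsilon$. Pohoata \cite{Po} disproved this, using sets of bounded height in number fields of degree $O(\log n)$. Over $\Q$ the conjecture is open. Makhul, Roche-Newton, Stevens and Warren \cite{MRSW} obtained strong bounds over $\Q$ for certain polynomials, assuming the Uniformity Conjecture for rational points on curves.

We pass the exponent $3/2$ for sets whose elements have up to a small power of $n$ digits. Say that $f$ is \emph{simply branched} if, after possibly exchanging the variables, the discriminant of $f_1(x,y)-zf_2(x,y)$ with respect to $x$ has an irreducible factor of multiplicity one which involves both $y$ and $z$. This means that $x\mapsto f(x,y)$ has a simple branch point which moves with $y$. A generic polynomial or rational function of any degree $d\geq2$ is simply branched. So are the classical examples $x(x+y)$, $x+y+(x-y)^2$ and $x^2+cxy+y^2$ with $c\neq0,\pm2$. Our central estimate concerns the quantity
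\[
\Ec:=|\{(a,b,a',b')\in (A\times B)^2:\;f(a,b)=f(a',b')\}|.
\]

\begin{thm}\label{energy}
Let $k$ be a number field and let $f\in k(x,y)$ be nonspecial and simply branched. If the elements of $A,B\subseteq k$ have height at most $h\leq n^{1/10}$, then
\[
\Ec=O_{f,k,\varepsilon}\left(h^3n^{\frac{19}{8}+\varepsilon}\right).
\]
\end{thm}

It leads to the main result.

\begin{thm}\label{main}
Let $k$ be a number field and let $f\in k(x,y)$ be nonspecial and simply branched. If the elements of $A,B\subseteq k$ have height at most $h$, then
\[
|f(A,B)|=\Omega_{f,k,\varepsilon}\left(n^{\frac{13}{8}-\varepsilon}h^{-3}\right).
\]
\end{thm}

For instance, this gains a power of $n$ over Theorem \ref{SZ} for all sets of integers of absolute value at most $\exp(n^{1/25})$. Under the Riemann Hypothesis for Dedekind zeta functions (GRH), every nonspecial $f$ is covered and the field may vary.

\begin{thm}\label{grh}
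Assume GRH and let $f\in\Qb(x,y)$ be nonspecial. Suppose that $A$ and $B$ lie in a number field of degree $\nu$, that their elements have height at most $h$, and that $\nu h\leq n^{1/50}$. Then
\[
|f(A,B)|=\Omega_{f,\varepsilon}\left(n^{\frac{13}{8}-\varepsilon}(\nu h)^{-3}\right).
\]
\end{thm}

Pohoata's sets satisfy these hypotheses, so $13/8$ cannot be replaced by $2$ in Theorem \ref{grh}. For the counting form of the problem, where the general bound of \cite{SZ} is $O(n^{12/7})$, our method gives the optimal exponent.

\begin{thm}\label{count}
Let $k$ be a number field, let $f\in k(x,y)$ be simply branched, and let the elements of $A,B\subseteq k$ have height at most $h$. For any set $C$ with $|C|\leq n$, there are $O_{f,k,\varepsilon}(hn^{3/2+\varepsilon})$ pairs $(a,b)\in A\times B$ with $f(a,b)\in C$.
\end{thm}

The exponent $3/2$ is attained by $(x-y)^2+x$ with $A=B=C=\{1,\ldots,n\}$; see \cite{MRWZ}.

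We do not reach the exponent $2-\varepsilon$ over $\Q$, and we do not remove the dependence on the height. For arbitrary real sets our improvement on \cite{SZ} is in the dependence on the degree.

\begin{thm}\label{real}
There is an absolute constant $c>0$ with the following property. If $f\in\R(x,y)$ has degree $d$ and none of the real forms i)--iii), then $|f(A,B)|\geq c\,(n/d)^{3/2}$ for all $A,B\subseteq\R$.
\end{thm}

The power of $d$ cannot be lowered. Indeed, if $l(x)=\prod_{a\in A}(x-a)$, then $l(x)(l(x)+l(y))$ has degree $2n$ and vanishes on $A\times A$.

Here is an outline of the proof of Theorem \ref{energy}. If $\Ec$ is large, then for many triples $(a,b,b')$ the equation $f(x,b')=f(a,b)$ has a root in $k$, and hence modulo almost every prime. For random residues this fails with positive probability. We exploit the discrepancy with a version of Heath-Brown's square sieve \cite{HB}; compare \cite{BP}. As in Gallagher's larger sieve \cite{Ga}, the height serves to bound the number of primes dividing a difference. Treating $f(a,b)$ as a single variable would only recover the exponent $3/2$. The gain comes from the equidistribution of $f(a,b)$ modulo primes, which we express as an operator inequality that can be multiplied over several primes (Proposition \ref{ineq}). Its proof combines ideas from Tao's algebraic regularity lemma \cite{Ta} with cohomological transforms in the style of Katz \cite{Ka}. Finally, as in Heath-Brown and Pierce \cite{HP}, our moduli are products of a large and a small prime, and the small primes are removed by Cauchy-Schwarz. This step is a congruence analogue of the proximity argument of \cite{SZ}.

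Section 2 collects auxiliary facts. Section 3 proves the estimates over finite fields in the form that we need, and Section 4 constructs the sieve weights. Theorem \ref{energy} is proved in Section 5, and the remaining theorems in Section 6.

\section{Preliminaries}
For a matrix $T$, we write $\|T\|$ for its operator norm and $\|T\|_2$ for its Hilbert-Schmidt norm. An irreducible plane curve is \emph{oblique} if it is not a horizontal or vertical line.

\subsection*{Geometric preliminaries}
When $f_xf_y\neq0$, set
\[
\kappa:=\frac{f_{xy}}{f_xf_y},\qquad J:=f_y\kappa_x-f_x\kappa_y=\partial_x\partial_y\log\frac{f_x}{f_y}.
\]
Thus $J$ is the derivative of $\kappa$ along the level curves of $f$. It is essentially the Blaschke curvature, which was used in this context in \cite{RZ}.

\begin{lem}\label{J}
If $f\in\K(x,y)$ has none of the forms in Theorem \ref{Hu}, then $f_x$, $f_y$ and $J$ are nonzero.
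\end{lem}
\begin{proof}
A function of one variable has the form i). If $J=0$, then near a general point $f_x/f_y=u'(x)/v'(y)$ for invertible analytic functions $u,v$. Hence $f$ is locally a function of $u(x)+v(y)$. Preimages of arithmetic progressions then give $|f(A,B)|<2n$ for every $n$, contradicting Theorem \ref{Hu}.
\end{proof}

Let $V\subseteq\Af^2$ be the open set where $f_2$, $f_x$ and $f_y$ do not vanish. Write $\xb=(x,x')$ and $\yb=(y,y')$, and put
\[
Y:=\{(\xb,\yb)\in\Af^2\times\Af^2:\;(x,y),(x',y')\in V,\ f(x,y)=f(x',y')\}.
\]
Both projections $Y\to\Af^2$ are smooth of relative dimension $1$. Irreducible curves $D,D'$ are called \emph{bad} if $Y\cap(D\times D')$ is dense in $D\times D'$.

\begin{lem}\label{bad}
If $f\in\Qb(x,y)$ is nonspecial, then there are finitely many bad curves over $\C$. They are oblique and defined over $\Qb$.
\end{lem}
\begin{proof}
They are oblique because $f_xf_y\neq0$ on $V$. So a bad pair is locally given by $x'=\phi_1(x)$ and $y'=\phi_2(y)$, with $f(x,y)=f(\phi_1(x),\phi_2(y))$. Differentiation gives $\kappa(x,y)=\kappa(x',y')$ on $D\times D'$. This equation does not hold identically on any component of $Y$, since $J\neq0$ and we can move $(x,y)$ along its level curve while fixing $(x',y')$. Hence $D\times D'$ is the closure of one of the finitely many surfaces that the equation cuts out on $Y$.
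\end{proof}

\subsection*{Arithmetic preliminaries}
Let $L$ be a number field and $\p$ a prime of $L$. Each $a\in L$ has a residue $\bar a\in\F_\p\cup\{\infty\}$, and we write $a\equiv a'\pmod\p$ if the residues agree. The next remark follows from the definition of the height.

\begin{rem}\label{height}
Put $\lambda:=[L:\Q]h$. A nonzero element of $L$ of height $O(h)$ has nonzero valuation at $O(\lambda)$ primes. A fixed rational function sends points of height $O(h)$ to values of height $O(h)$. In particular, two distinct elements of height $O(h)$ are congruent modulo $O(\lambda)$ primes.
\end{rem}

The following form of Chebotarev's Theorem is needed only for Theorem \ref{grh}.

\begin{thm}\label{cheb}
Assume GRH. Let $L'/L$ be Galois with group $H$, and let $\mathcal C$ be a conjugacy class of $H$. The number of unramified primes of $L$ with norm at most $X$ and Frobenius in $\mathcal C$ is
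\[
\frac{|\mathcal C|}{|H|}\operatorname{Li}(X)+O\left(X^{1/2}\left(\log|\operatorname{disc}L'|+[L':\Q]\log X\right)\right).
\]
\end{thm}
\begin{proof}
See \cite[Thm. 4]{Se}.
\end{proof}

\subsection*{Cohomological preliminaries}
We freely replace $k$ by a finite extension depending only on $f$ and $k$, so that the finitely many varieties, maps and group actions that we construct are defined over $k$. We spread them out over $\Oc=\Oc_k[1/M]$, where $M$ is sufficiently divisible and may depend on $\varepsilon$. The letter $\F$ denotes any finite field with a homomorphism $\Oc\to\F$, and $q:=|\F|$. Until Section 5, $a\lesssim b$ means $a=O_\varepsilon(q^\varepsilon b)$ for every $\varepsilon$, uniformly in $\F$.

A \emph{complex} is a bounded constructible complex of $\Qb_\ell$-sheaves, where $\ell\mid M$ and $\Qb_\ell$ is identified with $\C$. A mixed complex has \emph{weights at most $w$} if the Frobenius eigenvalues on the stalks of its $i$-th cohomology sheaf at $\F$-points have modulus at most $q^{(i+w)/2}$.

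\begin{thm}\label{deligne}
Direct image with compact supports preserves mixed complexes of weights at most $w$.
\end{thm}
\begin{proof}
See \cite[Thm. 3.3.1]{De}.
\end{proof}

A complex $\Fc$ on a variety over $\Qb$ is \emph{semiperverse} if $\dim\operatorname{supp}\mathcal H^{-i}(\Fc)\leq i$ for all $i$. These complexes are exactly the successive extensions of complexes $\Lc[j]$, where $\Lc$ is a local system on a smooth irreducible locally closed subvariety of dimension at most $j$, extended by zero.

\begin{lem}\label{trace}
Let $X_1,X_2$ be varieties of dimension $e$. Let $\Kc,\Kc'$ be mixed complexes on $X_1\times X_2$ over $\Oc$, of weights at most $w$, with trace functions $T$ and $\overline T$. Suppose that over $\Qb$ the functors
\[
\Fc\mapsto R\mathrm{pr}_{2!}(\mathrm{pr}_1^*\Fc\otimes\Kc)[e],\qquad
\Fc\mapsto R\mathrm{pr}_{1!}(\mathrm{pr}_2^*\Fc\otimes\Kc')[e]
\]
preserve semiperversity. Then the $X_1(\F)\times X_2(\F)$ matrix $T$ satisfies $\|T\|\lesssim q^{(e+w)/2}$.
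\end{lem}
\begin{proof}
Fix $r\geq1$. By the trace formula, $(TT^*)^r$ is the trace function of the complex $\Kc_r$ on $X_1\times X_1$ obtained by composing $2r$ kernels, alternately $\Kc$ and $\Kc'$. It has weights at most $2rw$ by Theorem \ref{deligne}.

Apply the two functors alternately to a skyscraper sheaf. The result is semiperverse, so the stalks of $\Kc_r$ at $\Qb$-points lie in degrees at most $2re$. By constructibility, after enlarging $M$ the same holds for all stalks, and their dimensions are bounded. Thus the entries of $(TT^*)^r$ are $O_r(q^{r(e+w)})$, and
\[
\|T\|^{2r}\leq\tr(TT^*)^r=O_r(q^{e+r(e+w)}).
\]
Take $r$ large in terms of $\varepsilon$.
\end{proof}

\section{Estimates over finite fields}
Consider a geometrically connected finite \'etale Galois cover, with group $G$, of a dense open subset $U$ of the line or the plane. A class function $\chi$ on $G$ defines an \emph{Artin function}, also denoted $\chi$. It equals $\chi(\mathrm{Frob}_u)$ at $u\in U(\F)$ and $0$ elsewhere.

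On the line, the Artin functions of one cover form an \emph{Artin space} in $\ell^2(\F)$. By Weil's bound, the irreducible characters divided by $q^{1/2}$ form a basis of this space with Gram matrix $I+O(q^{-1/2})$.

On the plane with coordinates $(s,t)$, we view $\chi$ as a matrix with rows $s$ and columns $t$. Let $\Omega_s,\Omega_t$ be the algebraic closures of $\Qb(s),\Qb(t)$. We denote by $N$ the image in $G$ of the absolute Galois group of the compositum $\Omega_s\Omega_t$. It is a normal subgroup. It contains the inertia groups above all oblique curves, since $\Omega_s\Omega_t$ is unramified there.

\begin{lem}\label{artin}
\begin{enumerate}
\item[i)] If $\chi$ has mean zero on every coset of $N$, then $\|\chi\|\lesssim q^{1/2}$. Moreover, for any Artin function $\gamma$ on the line, $\sum_t\chi(s,t)\gamma(t)=O(q^{1/2})$ unless $s$ is a root of a fixed nonzero polynomial over $\Oc$.
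\item[ii)] Given finitely many Artin functions $\chi$ on the plane, there is an Artin space whose orthogonal projection $\Pi$ satisfies $\|(I-\Pi)\chi\|\lesssim q^{1/2}$ for each of them.
\end{enumerate}
\end{lem}
\begin{proof}
i) We may assume that $\chi$ is the character of a representation $\rho$ with no nonzero $N$-invariants. Let $\Kc,\Kc'$ be the sheaves given by $\rho$ and its dual, extended by zero. We check the hypothesis of Lemma \ref{trace} with $e=1$ and $w=0$.

It is clear for skyscrapers. For a local system $\Lc$ on an open subset of the $t$-line, we need $H^2_c(\Lc\otimes\rho)=0$ on the geometric generic fibre over the $s$-line. This group is the space of coinvariants of the absolute Galois group of $\Omega_s(t)$. The subgroup fixing $\Omega_s\Omega_t$ acts trivially on $\Lc$ and through $N$ on $\rho$, so the coinvariants vanish. The other direction is symmetric, and the norm bound follows. The second claim follows from the same vanishing for the sheaves defining $\gamma$, together with constructibility and Theorem \ref{deligne}.

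ii) By i), we may replace $\chi$ by its average over the cosets of $N$. The fixed field of $N$ lies in the compositum of finite Galois extensions of $\Qb(s)$ and $\Qb(t)$, and the group of this compositum is a direct product. Hence, outside a fixed curve, $\chi$ is a finite sum of products $\alpha(s)\beta(t)$ of Artin functions. Enlarging the curve, we may take all the $\alpha$ in one Artin space. The $O(q)$ entries on the curve contribute $O(q^{1/2})$ to the norm.
\end{proof}

For the rest of this section, $f\in k(x,y)$ is nonspecial. The first part of the next proof is a standard argument on families of curves through a point; compare \cite{Ko}.

\begin{lem}\label{covers}
There are dense open sets $X_1,X_2\subseteq\Af^2$ and connected finite \'etale Galois covers $\tilde X_i\to X_i$ over $\Qb$ such that every component $Z\subseteq\tilde X_1\times\tilde X_2$ of the pullback of $Y$ has the following properties, and also those obtained by exchanging the factors. Here $\eta$ is the geometric generic point of $\tilde X_2$.
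\begin{enumerate}
\item[i)] The fibre $Z_\eta$ is irreducible, and $\pi_1(Z_\eta\cap U)\to\pi_1(U)$ is onto for every dense open $U\subseteq\tilde X_1$.
\item[ii)] Every irreducible curve $D\subseteq\tilde X_1$ over $\Qb$ meets $Z_\eta$, and $D\cap Z_\yb$ is infinite for only finitely many $\yb\in\tilde X_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y'$ be a component of $Y$, with function field $K$ over $\Qb$. Let $\Omega_1,\Omega_2\subseteq\overline K$ be the algebraic closures of $K_1=\Qb(\xb)$ and $K_2=\Qb(\yb)$. We claim that $K\Omega_2\cap\Omega_1$ is finite over $K_1$.

Fix $\xb_0\in\C^2$ generic over $\Qb$, and a component $C$ of the curve $\{\yb:(\xb_0,\yb)\in Y'\}$. For $\yb\in C$, let $\gamma_\yb$ be the component of $Y_\yb$ through $\xb_0$. The total space $\Sigma$ of this family is a surface. It dominates the $\xb$-plane, since no bad curve contains $\xb_0$.

A finite subextension of $K\Omega_2\cap\Omega_1$ defines a cover $X'$ of the $\xb$-plane, \'etale above $\xb_0$, to which the geometric generic curve $\gamma_\yb$ lifts. A lift is determined by its value at $\xb_0$, which is a $\C$-point of $X'$. So the lift is defined over $\C(C)$, and $\Sigma\to\Af^2$ factors rationally through $X'$. Thus the degree of $X'$ is at most that of $\Sigma$, which proves the claim.

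Choose a finite Galois extension $\tilde K_1/K_1$ containing these intersections for all $Y'$, and choose $\tilde K_2$ symmetrically. Take $X_i$ to avoid the branch locus and the bad curves. The function field of $Z$ is $\tilde K=K\tilde K_1\tilde K_2$. By Galois theory,
\[
\tilde K\Omega_2\cap\Omega_1=\tilde K_1,\qquad \tilde K\Omega_1\cap\Omega_2=\tilde K_2.
\]
The second equality shows that $Z_\eta$ is irreducible, with function field $\tilde K\Omega_2$. The first shows that connected covers of $U$ stay connected over $Z_\eta\cap U$. This is i).

Since $D$ does not lie over a bad curve, every component of its preimage in $Z$ is a surface dominating $\tilde X_2$. This gives ii), provided that the preimage is nonempty. That can fail only for finitely many curves in $\tilde X_1$ or $\tilde X_2$, and we delete their images from $X_1$ and $X_2$. The deletion preserves dominance for the remaining curves.
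\end{proof}

Let $S:\ell^2(\F^2)\to\ell^2(\F)$ be given by
\[
(S\xi)(z):=\sum_{(x,y)\in V(\F),\ f(x,y)=z}\xi(x,y).
\]
If $R$ is a matrix with rows $(x,y)$ and columns $(x',y')$, let $R^\sharp$ be the matrix with the same entries, but with rows $(x,x')$ and columns $(y,y')$. Thus $(S^*S)^\sharp$ is the indicator $1_Y$ of $Y(\F)$.

\begin{lem}\label{incidence}
There are finitely many Artin functions $\chi_j,\chi_j'$ on the plane such that
\[
S^*S=\frac1q\sum_j\chi_j\otimes\chi'_j+R_0+E,\qquad\|R_0^\sharp\|\lesssim q^{1/2},\quad\|E\|=O(1).
\]
\end{lem}
\begin{proof}
Take $X_i,\tilde X_i$ from Lemma \ref{covers}. The part of $Y$ outside $X_1\times X_2$ has dimension at most $2$, and we divide it into strata of three kinds.
\begin{itemize}
\item A stratum of dimension at most $1$ has $O(q)$ points.
\item A stratum quasi-finite over one factor contributes to $1_Y$ a matrix with $O(1)$ entries in each row and $O(q)$ in each column, or vice versa.
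\item Any other stratum is open in a product of bad curves.
\end{itemize}
The first two kinds have norm $O(q^{1/2})$ and go into $R_0^\sharp$. Since bad curves are oblique, the third kind contributes $O(1)$ entries to each row and column of $S^*S$, and it goes into $E$.

Now restrict $Y$ to $X=X_1\times X_2$. Let $\Gamma=\Gamma_1\times\Gamma_2$ be the group of $\tilde X=\tilde X_1\times\tilde X_2$, and let $\mathcal I$ be the set of components $Z$. These are disjoint because $Y$ is smooth. Hence $Y\to X$ factors through an immersion $\iota:Y\to W$ of codimension one, where $W=(\mathcal I\times\tilde X)/\Gamma$ is finite \'etale over $X$. Let $\Kc$ be the direct image on $X$ of the cone of the Gysin map
\[
\iota_!\Qb_\ell(-1)[-2]\longrightarrow\Qb_\ell .
\]
It has weights at most $1$. Its trace function is $\mu-q1_Y$, where $\mu$ comes from the permutation character of $\Gamma$ on $\mathcal I$. In particular $\mu=\sum_j\chi_j(\xb)\chi_j'(\yb)$. It therefore suffices to check the hypothesis of Lemma \ref{trace} with $e=2$, $w=1$ and $\Kc'=\Kc$.

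A complex on $X_1$ is a direct summand of the direct image of its pullback to $\tilde X_1$, and semiperversity can be tested on $\tilde X_2$. The pullback of $\Kc$ to $\tilde X$ is the direct sum of the Gysin cones of the components $Z$. So we may work on $\tilde X$ with a single $Z$.

Let $\Lc$ be a local system on a smooth irreducible $D\subseteq\tilde X_1$ of dimension $j$, and put $H^i_\yb=H^i_c(D,\Lc\otimes\Kc_\yb)$. Omitting twists, there is an exact sequence
\[
H^{i-2}_c(D\cap Z_\yb,\Lc)\to H^i_c(D,\Lc)\to H^i_\yb\to H^{i-1}_c(D\cap Z_\yb,\Lc)\to H^{i+1}_c(D,\Lc).
\]
It shows that $H^i_\yb=0$ for $i>j+2$. We must prove that $H^{j+2}_\yb=0$ for all but finitely many $\yb$, and that $H^{j+1}_\eta=0$.
\begin{itemize}
\item If $j=0$, then $H^2_\yb=0$ for all $\yb$, and $H^1_\eta=0$ because $D\cap Z_\eta$ is empty.
\item If $j=1$, then $H^3_\yb=0$ whenever $D\cap Z_\yb$ is finite, and Lemma \ref{covers} ii) applies. The intersection $D\cap Z_\eta$ is finite and nonempty, and it is transverse by generic smoothness. So the Gysin map onto $H^2_c(D,\Lc)$ is surjective, and $H^2_\eta=0$.
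\item If $j=2$, the first arrow is Poincar\'e dual to the restriction
\[
H^{4-i}(D,\Lc^\vee)\to H^{4-i}(D\cap Z_\yb,\Lc^\vee).
\]
Hence $H^4_\yb=0$ whenever $D\cap Z_\yb\neq\emptyset$. By Lemma \ref{covers} ii) for both factors, this excludes only finitely many $\yb$. At $\eta$, Lemma \ref{covers} i) makes the restriction bijective on $H^0$ and injective on $H^1$. Thus $H^3_\eta=0$.
\end{itemize}
The opposite direction is symmetric.
\end{proof}

\begin{prop}\label{ineq}
There is an Artin space, with orthogonal projection $\Pi$, such that for every $\F$ we have the inequality of Hermitian matrices
\[
S^*(I-\Pi)S\leq O_\varepsilon(q^\varepsilon)\,(I+R)
\]
for some Hermitian $R$ with $\|R^\sharp\|\leq q^{1/2}$.
\end{prop}
\begin{proof}
Apply Lemma \ref{artin} ii) to the $\chi_j,\chi_j'$ to get a projection $\Pi_0$. Put $\Lambda=(I-\Pi_0)\otimes(I-\Pi_0)$. By Lemma \ref{incidence},
\begin{equation}\label{E1}
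\|\Lambda S^*S\Lambda-\Lambda R_0\Lambda\|\lesssim1.
\end{equation}
The matrix $(\Lambda R_0\Lambda)^\sharp$ is $R_0^\sharp$ multiplied on both sides by contractions, so its norm is $\lesssim q^{1/2}$. Both facts persist when $\Lambda R_0\Lambda$ is replaced by its Hermitian part.

Let $\alpha$ be an irreducible character in the range of $\Pi_0$. The map $v\mapsto S(\alpha\otimes v)$ has $(z,y)$ entry $\sum_x\alpha(x)$, summed over those $x$ with $(x,y)\in V(\F)$ and $f(x,y)=z$. These entries are bounded. Outside a fixed curve they agree with the Artin function of an induced character. The same is true of $u\mapsto S(u\otimes\alpha)$.

By Lemma \ref{artin} ii), there is $\Pi$ such that all these maps have norm $\lesssim q^{1/2}$ after composition with $I-\Pi$. The vectors $q^{-1/2}\alpha$ are almost orthonormal, so $\|(I-\Pi)S(I-\Lambda)\|\lesssim1$. Therefore
\[
S^*(I-\Pi)S\leq2\Lambda S^*S\Lambda+O_\varepsilon(q^\varepsilon)I,
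\]
and \eqref{E1} completes the proof.
\end{proof}

\section{Detecting functions}
Let $G$ be the Galois group over $\Qb(w,z)$ of the equation $f(x,w)=z$ in the unknown $x$. It acts faithfully and transitively on the roots. Let $N\subseteq G$ be as in Section 3. Fix any dense open set $U$ of the $(w,z)$-plane over which the roots are finite and distinct. Fix also a nonempty principal open set $V_0\subseteq V$ which $(x,y)\mapsto(y,f(x,y))$ maps into $U$.

Let $L\supseteq k$ be a number field containing $A$ and $B$. Assume that their elements have height at most $h$, and put $\lambda=[L:\Q]h$. Let $\Pc(X)$ be the set of primes of $L$ not dividing $M$ with norm in $(X,2X]$. For a class function $\chi$ on $G$, let $\chi_\p(b,c)$ be the value of its Artin function at the residues of $b$ and $c$, or $0$ if one of them is $\infty$.

By Remark \ref{height}, each $(a,b)\in(A\times B)\cap V_0$ reduces to a point of $V_0(\F_\p)$ for all but $O(\lambda)$ primes $\p$. We call these primes \emph{good} for $(a,b)$.

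Let $\chi$ be a real class function with mean zero on every coset of $N$. We say that $\chi$ \emph{detects at scale $X$} if $|\Pc(X)|=\Omega(X/\log X)$ and
\[
\frac1{|\Pc(X)|}\sum_{\p\in\Pc(X)}\chi_\p(b,f(a,b))\geq\frac1{2|G|}\qquad\text{for all }(a,b)\in(A\times B)\cap V_0.
\]

\begin{lem}\label{det1}
Let $f$ be simply branched with respect to $x$, and let $L=k$. There is $\chi$, depending only on $f$, which detects at every scale $X$ for which $X/(\lambda\log X)$ is sufficiently large.
\end{lem}
\begin{proof}
The inertia group above the simple oblique factor of the discriminant is generated by a transposition, which lies in $N$. The transpositions in $N$ generate the product of the symmetric groups of the blocks of a $G$-invariant partition. By transitivity, each block has at least two elements. Given $g\in G$, we can therefore multiply it by an element of $N$ so as to remove all fixed points in the blocks that $g$ preserves. So every coset of $N$ contains an element without fixed points.

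Let $\phi$ be the indicator of the elements having a fixed point, and let $\chi(g)$ be $\phi(g)$ minus the mean of $\phi$ on $gN$. Then $\chi(g)\geq1/|G|$ whenever $\phi(g)=1$. At a good prime, Frobenius fixes the root $\bar a$. The Prime Ideal Theorem for $k$ now gives the claim.
\end{proof}

\begin{lem}\label{det2}
Assume GRH. Let $f$ be nonspecial, $L=k(A\cup B)$ and $\lambda=O(n^{1/50})$. After possibly exchanging the variables, there is $\chi$, depending only on $f$, which detects at every scale $X\geq n^{1/8}$ when $n$ is large.
\end{lem}
\begin{proof}
Since $J\neq0$, the function $f_x/f_y$ is not a product of functions of one variable. So it has a zero or a pole along an oblique curve $D$, and we may assume that it is a zero.

If $f$ were constant or infinite along $D=\{s=0\}$, then $f_x/f_y$ would restrict to $s_x/s_y\neq0$ on $D$. Hence $f$ is nonconstant on $D$, and $f_x$ vanishes there. Thus $(x,y)\mapsto(y,f(x,y))$ ramifies over an oblique curve, and $N\neq1$. As $N$ is normal, all its orbits have at least two elements.

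Let $\chi(g)$ be the number of roots fixed by $g$ minus the number of $N$-orbits fixed by $g$. It has mean zero on each coset of $N$. Take $(a,b)\in(A\times B)\cap V_0$. Let $L'$ be the splitting field of $f(x,b)=f(a,b)$ over $L$, with group $H\subseteq G$. The mean of $\chi$ on $H$ is the number of $H$-orbits of roots minus the number of $HN$-orbits. This is at least $1$, because $H$ fixes the root $a$.

It remains to bound the discriminant. The field $L'$ has degree $\nu'=O([L:\Q])$, and it is generated by at most $\log_2\nu'$ numbers of height $O(h)$. By Mahler's inequality \cite{Ma}, each of them generates a field whose root discriminant has logarithm $O(\nu'h)$. Root discriminants are submultiplicative in composita, so $\log|\operatorname{disc}L'|=O(\lambda^3)$. As $3/50<1/16$, the error in Theorem \ref{cheb} is $o(X/\log X)$. So is the number of primes that are not good or that divide $M$.
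\end{proof}

\section{Proof of Theorem \ref{energy}}
We keep the notation of Section 4. From now on, $a\lesssim b$ means $a=O_\varepsilon(n^\varepsilon b)$ for every $\varepsilon$, and we may assume that $n$ is large.

Let $f$ be nonspecial, and let $\chi$ be a real class function with mean zero on the cosets of $N$. Take $\Pi$ from Proposition \ref{ineq}. By Lemma \ref{artin} i), after deleting finitely many lines from $U$, every row of $\chi$ has inner product $O(q^{1/2})$ with each irreducible character in the range of $\Pi$. We fix this $U$ and a corresponding $V_0$. The real matrix $\psi:=\chi(I-\Pi)$ then satisfies
\begin{equation}\label{E2}
\psi(w,z)=\chi(w,z)+O(q^{-1/2}),\qquad \|\psi\|=O_\varepsilon(q^{1/2+\varepsilon}),
\end{equation}
and Proposition \ref{ineq} gives
\begin{equation}\label{E3}
(\psi S)^*(\psi S)\leq O_\varepsilon(q^{1+\varepsilon})(I+R),\qquad\|R^\sharp\|\leq q^{1/2}.
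\end{equation}

\begin{prop}\label{sieve}
Suppose that $\lambda=O(n^{1/10})$ and that $\chi$ detects at the scales $P:=\lambda n^{1/2}$ and $Q:=n^{1/8}$. Then $\Ec\lesssim\lambda^3n^{19/8}$, uniformly in $L$.
\end{prop}
\begin{proof}
Let $\mathcal T$ be the set of $(a,b,b')\in A\times B\times B$ such that $(a,b)\in V_0$ and $f(a,b)=f(a',b')$ for some $a'\in A$ with $(a',b')\in V_0$. Each such triple admits $O(1)$ choices of $a'$. The complement of $V_0$ contains $O(n)$ points of $A\times B$, and so does each level set of $f$. Hence
\begin{equation}\label{E4}
\Ec=O(|\mathcal T|+n^2).
\end{equation}

Put $\Psi_\p(a,b,b')=\psi(\bar b',f(\bar a,\bar b))$ if the residues modulo $\p$ are finite and $(\bar a,\bar b)\in V(\F_\p)$. Put $\Psi_\p=0$ otherwise. Choose $\p_1,\p_2\in\Pc(P)$ and $\q_1,\q_2\in\Pc(Q)$ independently and uniformly, and set
\[
\Sigma:=\sum_{(a,b,b')\in A\times B\times B}\Psi_{\p_1}\Psi_{\p_2}\Psi_{\q_1}\Psi_{\q_2}.
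\]
For a triple in $\mathcal T$ and a prime that is good for $(a,b)$, \eqref{E2} gives $\Psi_\p=\chi_\p(b',f(a',b'))+o(1)$. Since $\chi$ detects, the means of $\Psi$ over $\Pc(P)$ and over $\Pc(Q)$ are both $\Omega(1)$ on $\mathcal T$. Therefore
\begin{equation}\label{E5}
\E\Sigma=\sum_{a,b,b'}(\E\Psi_{\p_1})^2(\E\Psi_{\q_1})^2=\Omega(|\mathcal T|).
\end{equation}

Let $\m$ be the least common multiple of $\q_1,\q_2$, and let $\n$ be that of all four primes. Write $\F_\m,\F_\n$ for the residue rings. Let $u,v\in\ell^2(\F_\n)$ count the elements of $A,B$ with given finite residues. Let $S_\m,S_\n$ be the tensor products of the operators $S$ over the prime factors. By the Chinese Remainder Theorem,
\[
\Sigma=\langle(\omega_Q\otimes\omega_P)S_\n(u\otimes v),v\rangle,
\]
where $\omega_Q$ has entries $\psi_{\q_1}\psi_{\q_2}$ and $\omega_P$ has entries $\psi_{\p_1}\psi_{\p_2}$. We have $\|\omega_Q\|\lesssim Q$ and $\|\omega_P\|\lesssim P$. For distinct primes this follows from \eqref{E2}, and for equal primes it holds because the entries are bounded.

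By Remark \ref{height}, two distinct numbers of height $O(h)$ are congruent modulo $\n$ with probability
\begin{equation}\label{E6}
\lesssim(\lambda/P)^2(\lambda/Q)^2=\lambda^2n^{-5/4}.
\end{equation}
Let $\Delta$ be the number of ordered pairs of distinct elements of $B$ that are congruent modulo $\n$, so that $\|v\|^2\leq n+\Delta$. We distinguish two cases.

\medskip\noindent$\bullet$ \emph{The case $\Delta>n$.} Here $|\Sigma|\lesssim PQ\,\Delta^{1/2}\|S_\n(u\otimes v)\|$. By \eqref{E6},
\[
\E\Delta\lesssim\lambda^2n^{3/4},\qquad\E\|S_\n(u\otimes v)\|^2\lesssim\Ec+\lambda^2n^{11/4}.
\]
The Cauchy-Schwarz inequality gives
\begin{equation}\label{E7}
\E\left(|\Sigma|1_{\Delta>n}\right)\lesssim\lambda^2n\,\Ec^{1/2}+\lambda^3n^{19/8}.
\end{equation}

\medskip\noindent$\bullet$ \emph{The case $\Delta\leq n$.} Here $\p_1\neq\p_2$. Otherwise $B$ would occupy only $O(PQ^2)=o(n)$ classes modulo $\n$, which forces $\Delta>n$. Put $T=\psi_{\p_1}S_{\p_1}\otimes\psi_{\p_2}S_{\p_2}$. Then
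\begin{equation}\label{E8}
|\Sigma|\lesssim n^{1/2}Q\,\|(S_\m\otimes T)(u\otimes v)\|.
\end{equation}
For $x,y\in\F_\m$, let $u_x,v_y\in\ell^2(\F_{\p_1}\times\F_{\p_2})$ be the slices of $u,v$. Form the positive semidefinite matrices $\rho=\sum_xu_xu_x^*$ and $\sigma=\sum_yv_yv_y^*$. Each $z\in\F_\m$ has $O(Q^2)$ preimages in $V(\F_\m)$. Hence Cauchy-Schwarz and the tensor product of two instances of \eqref{E3} give
\begin{align*}
\|(S_\m\otimes T)(u\otimes v)\|^2&\lesssim Q^2\sum_{x,y}\|T(u_x\otimes v_y)\|^2\\
&\lesssim Q^2P^2\tr\big[\big((I+R_1)\otimes(I+R_2)\big)(\rho\otimes\sigma)\big].
\end{align*}

For any matrices of matching sizes, $|\tr[R(\rho\otimes\sigma)]|\leq\|R^\sharp\|\|\rho\|_2\|\sigma\|_2$. We apply this directly to $R_1\otimes R_2$, noting that $(R_1\otimes R_2)^\sharp=R_1^\sharp\otimes R_2^\sharp$. For $R_1\otimes I$ and $I\otimes R_2$ we apply it to the partial traces of $\rho$ and $\sigma$. These are positive semidefinite, so their Hilbert-Schmidt norms are at most $\tr\rho$ and $\tr\sigma$. Thus
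\begin{equation}\label{E9}
\|(S_\m\otimes T)(u\otimes v)\|^2\lesssim Q^2P^2\left(P^{1/2}\tr\rho\,\tr\sigma+P\|\rho\|_2\|\sigma\|_2\right).
\end{equation}

To average this, set $\rho=\sigma=0$ when $\p_1=\p_2$. Let $W\geq n$ be the number of pairs in $A^2$ that are congruent modulo both $\p_1$ and $\p_2$. Then $\tr\rho\leq W$ and $\E W\lesssim n+n^2(\lambda/P)^2\lesssim n$.

Next, $\|\rho\|_2^2=\sum_{x,x'}\langle u_x,u_{x'}\rangle^2$. This is at most the number of ways to choose two pairs counted by $W$ that are congruent to each other modulo $\m$. So, for fixed $\p_1,\p_2$, its mean over $\q_1,\q_2$ is
\[
\lesssim W+W^2(\lambda/Q)^2\lesssim(W\lambda/Q)^2.
\]
Hence $\E\tr\rho\lesssim n$ and $\E\|\rho\|_2\lesssim n\lambda/Q$, and likewise for $\sigma$. From \eqref{E8}, \eqref{E9} and Cauchy-Schwarz,
\begin{equation}\label{E10}
\E\left(|\Sigma|1_{\Delta\leq n}\right)\lesssim n^{3/2}Q^2P\left(P^{1/4}+P^{1/2}\lambda/Q\right)\lesssim\lambda^{5/2}n^{19/8}.
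\end{equation}

\medskip
Combining \eqref{E4}, \eqref{E5}, \eqref{E7} and \eqref{E10}, we get $\Ec\lesssim\lambda^2n\,\Ec^{1/2}+\lambda^3n^{19/8}$. Therefore $\Ec\lesssim\lambda^4n^2+\lambda^3n^{19/8}\lesssim\lambda^3n^{19/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Take $L=k$, so that $\lambda=O(h)=O(n^{1/10})$. Lemma \ref{det1} provides a function that detects at the scales $P$ and $Q$, and Proposition \ref{sieve} applies.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorems \ref{main} and \ref{grh}]
By Cauchy-Schwarz, $|f(A,B)|\geq n^4/\Ec$. So Theorem \ref{main} follows from Theorem \ref{energy} when $h\leq n^{1/10}$. For larger $h$ it follows from Theorem \ref{Hu}, since $13/8-3/10<4/3$. For Theorem \ref{grh}, take $L=k(A\cup B)$, so that $\lambda=O_f(\nu h)$, and combine Lemma \ref{det2} with Proposition \ref{sieve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
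We may assume that $h\leq n^{1/2}$ and $C\subseteq f(A,B)$, so the elements of $C$ have height $O(h)$. Take $\chi$ from Lemma \ref{det1} and put $P=hn^{1/2}$. Choose $\p_1,\p_2\in\Pc(P)$ independently and uniformly. Up to a constant factor and an additive $O(n)$, the number of pairs is at most
\[
\sum_{(b,c)\in B\times C}(\E\chi_{\p_1}(b,c))^2=\E\sum_{b,c}\chi_{\p_1}(b,c)\chi_{\p_2}(b,c)\lesssim P\,\E(\|v\|\|v'\|).
\]
Here $v,v'$ count the residues of $B,C$ modulo both primes, and we used Lemma \ref{artin} i) as in the bound for $\omega_P$. By Remark \ref{height}, both $\E\|v\|^2$ and $\E\|v'\|^2$ are $\lesssim n+n^2(h/P)^2\lesssim n$.
\end{proof}

Theorem \ref{real} rests on a statement about smooth functions. Its count of close pairs follows the ideas of \cite{RSSS} and \cite{SZ}.

\begin{lem}\label{smooth}
Let $f$ be a real $C^3$ function on a closed rectangle on which $f_xf_yJ$ has no zero. If the rectangle contains $A\times B$, then $|f(A,B)|\geq(n-1)^{3/2}/4$.
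\end{lem}
\begin{proof}
After reflections, $f_x,f_y>0$. The level sets are then connected graphs of decreasing functions. Along all of them, $\kappa$ is strictly monotone in the same direction.

We first exclude rectangles $D=[a_1,a_2]\times[b_1,b_2]$ and $D'=[a_1',a_2']\times[b_1',b_2']$ of positive area with $b_2\leq b_1'$ and
\[
f(a_i,b_j)=f(a_i',b_j')=:c_{ij}\qquad(i,j\in\{1,2\}).
\]
Along the left side of $D$ followed by its top side, $f$ increases from $c_{11}$ to $c_{22}$. Let $\theta(z)$ be the value of $\kappa$ at the point of this path where $f=z$. On the level curve $f=z$, this point separates $D$ from $D'$. So $\kappa-\theta(f)$ has opposite strict signs in the interiors of $D$ and $D'$.

Choose $H$ with $H'>0$ and $H''=-\theta H'$. Then
\[
(H\circ f)_{xy}=H'(f)f_xf_y\,(\kappa-\theta(f)).
\]
The integrals of this function over $D$ and $D'$ have opposite signs. But both equal $H(c_{22})-H(c_{12})-H(c_{21})+H(c_{11})$, a contradiction.

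Now let $n\geq2$, $B=\{b_1<\cdots<b_n\}$ and $s=|f(A,B)|$. Call a pair $c<c'$ in $f(A,B)$ \emph{close} if their positions in this ordered set differ by at most $2s/(n-1)$. There are at most $2s^2/(n-1)$ close pairs. Let $\Gamma_j$ be the set of close pairs of the form $(f(a,b_j),f(a,b_{j+1}))$ with $a\in A$.

For each $a$, at least half of the indices $j$ give a close pair. So $m:=\sum_j|\Gamma_j|\geq n(n-1)/2$. By the first part of the proof, $|\Gamma_i\cap\Gamma_j|\leq1$ for $i\neq j$. Cauchy-Schwarz gives
\[
\frac{2s^2}{n-1}\geq\Big|\bigcup_j\Gamma_j\Big|\geq\frac{m^2}{m+(n-1)(n-2)}\geq\frac{n(n-1)}6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Put $r_1=f_2^2f_x$ and $r_2=f_2^2f_y$. By Lemma \ref{J}, $\Theta=f_2r_1^3r_2^3J$ is a nonzero polynomial, and its degree is at most $e:=13d$. Let $t=10e$. We may assume that $n\geq2t$, since otherwise the claim is trivial for small $c$.

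Choose $t+1$ vertical and $t+1$ horizontal lines, none contained in $\{\Theta=0\}$, which cut $A$ and $B$ into $t$ groups of at least $\lfloor n/t\rfloor$ elements each. They bound $t^2$ closed cells. The set $\{\Theta=0\}$ meets the lines in at most $2(t+1)e$ points, and it has at most $2e^2$ connected components \cite{Mi}. So it meets at most $8(t+1)e+2e^2<t^2$ cells. Apply Lemma \ref{smooth} to a cell that it misses.
\end{proof}

\end{document}
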